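\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\def\pa{\partial}
\def\cC{{\cal C}}
\def\cR{{\cal R}}
\def\cL{{\cal L}}
\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\hD{\widehat{D}}

\begin{document}

\begin{center}
{\Large\bf Exact constraints on large-scale structure\\[2pt]
in a 5D dilaton brane scenario}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\noindent{\bf Abstract:}
We determine which matter inhomogeneities a brane can carry in 5-dimensional dilaton
gravity when all or part of the bulk Weyl tensor vanishes. An earlier analysis gave an
approximate late-time bound on the density gradient, under assumptions on the brane
tension and on the derivatives of the dilaton. For a conformally flat bulk we replace
this bound by an exact, non-linear result. The particle density of an isentropic perfect
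fluid has zero spatial gradient, at every epoch, for every potential, tension and matter
coupling, and with or without $\mathbb{Z}_2$ symmetry. We then assume only that the
projected Weyl tensor $E_{\mu\nu}$ vanishes. On a background with a rolling dilaton,
linear density perturbations can exist for at most three wavenumbers, unless the
background obeys one explicit resonance condition. For ordinary matter and constant
tension the resonance is impossible. In general it cannot be discarded: we construct
resonant solutions of the linearized brane equations whose expansion and growth of
structure are arbitrarily close to those of $\Lambda$CDM.

\section{Introduction}

String theory suggests two modifications of General Relativity at once: additional
dimensions, and a scalar partner of the metric, the dilaton. In brane scenarios
\cite{HW,RS} both fields propagate in a bulk, while matter is confined to a hypersurface.
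The equations induced on this hypersurface are known for Einstein gravity \cite{SMS}, for
dilaton gravity \cite{MW,MB}, and for its higher order extensions \cite{KO}. They contain
a projection $E_{\mu\nu}$ of the bulk Weyl tensor, which brane data do not determine. The
simplest choice is to set it to zero, usually by appeal to an anti de Sitter (AdS) bulk.
One must then ask whether the brane can still carry the observed large-scale structure.

Without a dilaton it cannot. Shiromizu, Maeda and Sasaki \cite{SMS} showed that
$E_{\mu\nu}=0$ forces the density of a perfect fluid to be homogeneous.\footnote{
  The same obstruction for branes with induced gravity is discussed in
  Refs.\ \cite{KM,SVS}. Perturbations of a brane in an unperturbed AdS bulk were
  computed in Ref.\ \cite{DDK}. These works have no bulk scalar.}
With a dilaton, a gradient of the scalar field might balance the gradient of the density.
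The strongest result on this question known to us is due to Konikowska \cite{K}, who
obtained for the late universe
\begin{equation}
 |\rho_{,i}|\lesssim 3.3\,c_1\,\rho\,\big(10^5\,{\rm Mpc}\big)^{-1},
 \label{old}
\end{equation}
and concluded that an AdS bulk, or any other bulk with vanishing Weyl tensor, is excluded.
The derivation takes the brane tension to be constant. It assumes
$|\phi_{,i}|\lesssim c_1|\dot\phi|$ with $c_1$ of order one, and
$|\ddot\phi|\ll\dot\phi^2$. It also drops terms with three derivatives and uses the
measured limits on the drift of Newton's constant. As we will see, the coefficient of the
dropped terms is very large at low energies, so an argument which keeps them is needed.

Here we use none of these assumptions, and we distinguish three conditions on the bulk.
An exactly AdS$_5$ bulk forces the dilaton to be constant (Appendix A), which leads back
to Ref.\ \cite{SMS}. A conformally flat bulk admits a varying dilaton. For it we will show
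that the gradient of the particle density is exactly zero. The main tool is the
uncontracted Codazzi equation, of which Ref.\ \cite{K} uses only the trace. The weakest
condition is $E_{\mu\nu}=0$ at the brane. For it we will keep all terms of first order in
cosmological perturbations, and show that a continuous power spectrum is impossible except
on resonant backgrounds. Finally, we will show that this exception does occur.

Section \ref{s:eq} collects the equations at the brane, which are derived in Appendix A.
The conformally flat bulk is treated in Section \ref{s:flat}, and the condition
$E_{\mu\nu}=0$ in Section \ref{s:E}. The resonant models are constructed in Appendix B.
Section \ref{s:lss} compares the results with observations, and Section \ref{s:con}
summarizes them.

\section{Gravitational equations at the brane}
\label{s:eq}

Up to a total derivative, the Einstein frame Lagrangian of Ref.\ \cite{K} is
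\begin{equation}
 \cL=\tfrac{\alpha_1}{2}\Big[\cR-\tfrac13(\nabla\phi)^2\Big]-V(\phi)
 +\big[f(\phi)\cL_m+\lambda(\phi)\big]\delta_B\,,
 \label{L}
\end{equation}
where $\alpha_1>0$, and $V$, $\lambda$ and $f>0$ are arbitrary smooth functions. All fields
are taken to be smooth up to the brane on each side. The brane has unit normal $n^\mu$,
induced metric $h_{\mu\nu}$ and covariant derivative $D_\mu$. Its matter sources are the
energy-momentum tensor $\tau_{\mu\nu}$ of $\cL_m$ and
$\tau_\phi=f^{-1}\delta(f\cL_m)/\delta\phi$. In the energy frame $u^\mu$ of the matter,
\begin{equation}
 \tau_{\mu\nu}=\rho\,u_\mu u_\nu+p\,\gamma_{\mu\nu}+\Pi_{\mu\nu}\,,\qquad
 \gamma_{\mu\nu}=h_{\mu\nu}+u_\mu u_\nu\,,
\end{equation}
where we assume $\rho+p>0$. The anisotropic stress $\Pi_{\mu\nu}$ is spatial and
trace-free, and it vanishes for a perfect fluid. We write $\hD_\mu$ for $D_\mu$ with all
indices projected by $\gamma_{\mu\nu}$.

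Let $K_{\mu\nu}$ and $\phi_n$ denote half the jumps, across the brane, of the extrinsic
curvature and of $n^\mu\nabla_\mu\phi$. With $\mathbb{Z}_2$ symmetry they equal the limits
from the side into which $n^\mu$ points. The junction conditions \cite{MW,K} are
\begin{equation}
 K_{\mu\nu}=-k\,h_{\mu\nu}-m\,u_\mu u_\nu-\tfrac{f}{2\alpha_1}\Pi_{\mu\nu}\,,\qquad
 \phi_n=-\tfrac{3}{2\alpha_1}\big(f\tau_\phi+\lambda'\big)\,,
 \label{junction}
\end{equation}
where
\begin{equation}
 k=\frac{f\rho-\lambda}{6\alpha_1}\,,\qquad m=\frac{f(\rho+p)}{2\alpha_1}>0\,.
\end{equation}
The density gradient will enter through the combination
\begin{equation}
 w_\mu\equiv\pa_\mu k-\tfrac19\phi_n\pa_\mu\phi
 =\tfrac{f}{6\alpha_1}\Big[\pa_\mu\rho+\big(\tau_\phi+\tfrac{f'}{f}\rho\big)\pa_\mu\phi\Big],
 \label{w}
\end{equation}
from which the tension has cancelled.

Three projections of the bulk Weyl tensor onto the brane are needed:
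$\cC^\parallel_{\mu\nu\rho\sigma}$ is that of $\cC_{\mu\nu\rho\sigma}$, $E_{\mu\nu}$ is that
of $\cC_{\mu\rho\nu\sigma}n^\rho n^\sigma$, and $B_{\lambda\mu\nu}$ is half the jump of that
of $\cC_{\lambda\mu\nu\sigma}n^\sigma$. The last two are trace-free. With or without
$\mathbb{Z}_2$ symmetry, the Codazzi equation takes the form
\begin{equation}
 w_\lambda h_{\mu\nu}
 +D_\lambda\Big(m\,u_\mu u_\nu+\tfrac{f}{2\alpha_1}\Pi_{\mu\nu}\Big)
 -(\lambda\leftrightarrow\mu)=-B_{\lambda\mu\nu}\,.
 \label{codazzi}
\end{equation}
For a perfect fluid its trace is the conservation law
\begin{equation}
 D^\nu(m\gamma_{\mu\nu})=3w_\mu\,.
 \label{cons}
\end{equation}

For a perfect fluid and a $\mathbb{Z}_2$ symmetric bulk, the Gauss equation is
\begin{gather}
 R_{\mu\nu\rho\sigma}=\cC^\parallel_{\mu\nu\rho\sigma}+(h\wedge S)_{\mu\nu\rho\sigma}\,,
 \label{gauss}\\
 S_{\mu\nu}=\tfrac19\pa_\mu\phi\,\pa_\nu\phi+km\,u_\mu u_\nu+Uh_{\mu\nu}\,,\qquad
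 U=\tfrac12k^2+\tfrac{V}{12\alpha_1}-\tfrac1{72}\big(X+\phi_n^2\big)\,.\nonumber
\end{gather}
Here $X=h^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi$ and
$(h\wedge S)_{\mu\nu\rho\sigma}=h_{\mu\rho}S_{\nu\sigma}+h_{\nu\sigma}S_{\mu\rho}
-h_{\mu\sigma}S_{\nu\rho}-h_{\nu\rho}S_{\mu\sigma}$.
Contracting Eq.\ (\ref{gauss}) gives the Einstein-like equation of Refs.\ \cite{MW,K},
\begin{equation}
 G_{\mu\nu}=2km\,\gamma_{\mu\nu}+\tfrac29\pa_\mu\phi\,\pa_\nu\phi
 -\Big(3k^2+\tfrac5{36}X-\tfrac1{12}\phi_n^2+\tfrac{V}{2\alpha_1}\Big)h_{\mu\nu}-E_{\mu\nu}\,.
 \label{einstein}
\end{equation}
Its divergence is
\begin{gather}
 D^\nu E_{\mu\nu}=2m\,\hD_\mu k+\pa_\mu Y+J\,\pa_\mu\phi\,,
 \label{bianchi}\\
 Y=\tfrac1{12}\phi_n^2-\tfrac1{36}X\,,\qquad
 J=\tfrac29D^\nu\pa_\nu\phi-\tfrac23k\phi_n-\tfrac{V'}{2\alpha_1}\,.\nonumber
\end{gather}

Two features of Eq.\ (\ref{bianchi}) affect the derivation of the bound (\ref{old}).
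First, $\phi_n$ generally depends on the density through $\tau_\phi$, so $\pa_\mu Y$
contains a density gradient. This term is absent from Ref.\ \cite{K}, where the effective
cosmological constant is differentiated as a function of $\phi$ alone. Second, when
Eq.\ (\ref{bianchi}) is solved for the fractional density gradient as in that work, the
three-derivative terms are divided by $m^2$. At low energies $k\simeq1/\ell$, where $\ell$
is the length scale set by the tension, and $2km\simeq3\Omega_mH^2$. For derivatives of
order $H$ these terms are therefore enhanced by $H^2/m^2\sim(\ell H)^{-2}$, which today is
about $10^{60}$ for $\ell=0.1\,$mm. We keep both contributions.

To specify $\tau_\phi$, a model of the fluid is required. By an {\em isentropic fluid} we
mean the standard variational perfect fluid \cite{Brown} with conserved particle density
$N$, coupled to the dilaton in an arbitrary way:
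$f\cL_m+\lambda=-6\alpha_1k(\phi,N)$. The total energy density on the brane is then
$6\alpha_1k$, the enthalpy density is $6\alpha_1N\pa_Nk$, and $\phi$ is varied at fixed
$N$. Hence
\begin{equation}
 m=3N\pa_Nk\,,\qquad \phi_n=9\,\pa_\phi k\,,\qquad w_\mu=\tfrac13m\,\pa_\mu\ln N\,.
 \label{fluid}
\end{equation}
The squared sound speed is $c_s^2=N\pa_N^2k/\pa_Nk$. This class contains both customary
readings of the coupling $f\cL_m$:
\begin{equation}
 \cL_m=-\rho:\ \ 6\alpha_1k=f\rho(N)-\lambda\,,\qquad\quad
 \cL_m=p:\ \ 6\alpha_1k=f\rho(N/f)-\lambda\,.
 \label{readings}
\end{equation}
Indeed, these give $f\tau_\phi=-f'\rho$ and $f\tau_\phi=f'p$, respectively.

\section{Inhomogeneities on the brane in a conformally flat bulk}
\label{s:flat}

No approximation is made in this section. Project all three indices of
Eq.\ (\ref{codazzi}) with $\gamma_{\mu\nu}$. The terms containing $m$ drop out, because
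each retains an undifferentiated factor of $u$. Now contract with $\gamma^{\mu\nu}$. Since
$B_{\lambda\mu\nu}$ is trace-free,
$\gamma^{\mu\nu}B_{\lambda\mu\nu}=B_{\lambda\mu\nu}u^\mu u^\nu\equiv\cB_\lambda$, and this
vector is spatial by antisymmetry. With Eq.\ (\ref{w}) we find
\begin{equation}
 f\Big[\hD_\mu\rho+\big(\tau_\phi+\tfrac{f'}{f}\rho\big)\hD_\mu\phi\Big]
 =\tfrac32\,\hD^\nu(f\Pi_{\mu\nu})-3\alpha_1\cB_\mu\,.
 \label{master}
\end{equation}
For an isentropic fluid, Eq.\ (\ref{fluid}) removes the dilaton gradient altogether:
\begin{equation}
 \hD_\mu\ln N=-\frac{3\alpha_1}{f(\rho+p)}\,\cB_\mu\,.
 \label{main}
\end{equation}
Next take $\Pi_{\mu\nu}=0$, contract Eq.\ (\ref{codazzi}) with $u^\lambda$, and project the
other two indices. The left-hand side becomes
$u^\lambda w_\lambda\gamma_{\mu\nu}+m\hD_\mu u_\nu$, and the right-hand side is trace-free.
With $3H\equiv D_\mu u^\mu$ this gives
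\begin{equation}
 m\big(\hD_\mu u_\nu-H\gamma_{\mu\nu}\big)
 =-u^\lambda\gamma_\mu^\rho\gamma_\nu^\sigma B_{\lambda\rho\sigma}\,.
 \label{shear}
\end{equation}

We have thus obtained our first result. {\em If $B_{\lambda\mu\nu}=0$, and in particular if
the bulk is conformally flat on both sides of the brane, an isentropic fluid has no shear,
no vorticity, and
\begin{equation}
 \hD_\mu N=0\,.
 \label{zero}
\end{equation}
This holds for all $V$, $f$ and $\lambda$ and for any equation of state, with or without
$\mathbb{Z}_2$ symmetry.}\footnote{
  For a constant dilaton and $B_{\lambda\mu\nu}=0$, $K_{\mu\nu}$ is a Codazzi tensor of
  perfect fluid form, and the resulting kinematics is known \cite{Stephani,MM}. The new
  point is that the dilaton terms in the Codazzi equation and in the two junction
  conditions combine into the gradient of $N$.}
For $\cL_m=-\rho$ we have $\rho=\rho(N)$, so the right-hand side of the bound (\ref{old})
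is replaced by zero. Note that Eq.\ (\ref{zero}) itself requires only the three components
$\cB_\mu$ to vanish.

The energy per particle can still vary with $\phi$, and so can the density measured in
another conformal frame. We now show that this cannot imitate large-scale structure,
however large the dilaton gradient is. Consider any perfect fluid, and a $\mathbb{Z}_2$
symmetric bulk whose Weyl tensor vanishes at the brane. By Eq.\ (\ref{gauss}) the brane
Riemann tensor is $h\wedge S$, so {\em the Weyl tensor of the brane vanishes}.\footnote{
  This step is the classical observation of Cartan and Schouten on quasi-umbilical
  hypersurfaces \cite{CS}. The level surface argument that follows is of the kind used for
  conformally flat Ricci solitons \cite{CC}.}
The second Bianchi identity then reduces to $D_\lambda S_{\mu\nu}=D_\mu S_{\lambda\nu}$.

By Eq.\ (\ref{shear}), $u^\mu$ is orthogonal to spatial slices with extrinsic curvature
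$H\gamma_{ij}$. Let $\phi_i$ and $\phi_{ij}$ be the gradient and the Hessian of $\phi$ within
a slice, and let $\dot\phi=u^\mu\pa_\mu\phi$. The spatial projection of $D_\mu\pa_\nu\phi$
is $\phi_{ij}-H\dot\phi\,\gamma_{ij}$. The mixed components of Eq.\ (\ref{einstein}) read
$-2\hD_iH=\frac29\dot\phi\,\phi_i$. With these two facts, the spatial projection of the
Bianchi identity becomes
\begin{equation}
 \phi_j\phi_{il}-\phi_i\phi_{jl}+W_i\gamma_{jl}-W_j\gamma_{il}=0\,,\qquad
 W=9U-\tfrac92H^2\,,\quad W_i=\hD_iW\,.
\end{equation}
Where $\phi_i\neq0$, let $e$ label the unit direction of $\phi_i$, and let $a,b,c$ label
directions tangent to the level surfaces of $\phi$. The components $(i,j,l)=(a,b,c)$,
$(a,e,e)$ and $(a,e,b)$ give in turn
\begin{equation}
 W_a=0\,,\qquad \phi_{ae}=0\,,\qquad \phi_e\,\phi_{ab}=W_e\,\gamma_{ab}\,.
\end{equation}
The first two relations say that $W$ and $\phi_e$ are locally constant on the level
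surfaces. These surfaces are therefore equidistant, and $\phi$ and $W$ depend only on the
distance $r$ across them. By the third relation their second fundamental form is
$(W_e/\phi_e^2)\gamma_{ab}$, with a coefficient that depends only on $r$. Locally, then,
\begin{equation}
 \gamma_{ij}dx^idx^j=dr^2+L(r)^2d\Sigma^2\,,\qquad \phi=\phi(r)\,,\qquad\rho=\rho(r)\,,
 \label{warped}
\end{equation}
where the last relation follows from Eq.\ (\ref{master}). Along a level surface, the
sectional curvature of the brane is $2U$ and that of the slice is $2U-H^2=\frac29W$. The
surface thus has Gaussian curvature $\frac29W+(\pa_rL/L)^2$, and so $d\Sigma^2$ has constant
curvature. Where $\phi_i=0$, Eq.\ (\ref{master}) gives $\hD_i\rho=0$.

Consequently, {\em near any point where some function of $\rho$ and $\phi$ has a non-zero
spatial gradient, the slice and the fields $\rho$ and $\phi$ on it have spherical, plane or
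hyperbolic symmetry}. In particular the surfaces of constant density are umbilic in every
conformal frame. This excludes triaxial peaks and non-degenerate saddles of the
density.\footnote{
  Profiles of the form (\ref{warped}) do occur. The metric $e^{2\phi/3}\eta_{AB}$ with
  $\phi=3\kappa_0x^4$ solves the bulk equations for
  $V=-\frac92\alpha_1\kappa_0^2e^{-2\phi/3}$. Glue two copies of the region
  $\sum_{i=1}^4(x^i)^2\le r_0^2$. Then $m=e^{-\phi/3}/r_0$, $k=(1+\phi/3)m$ and
  $\phi_n=-\phi m$. The conditions (\ref{junction}) hold for static dust with
  $\cL_m=-\rho=-2\alpha_1/r_0$, $f=e^{-\phi/3}$ and
  $\lambda=-2\alpha_1(2+\phi)e^{-\phi/3}/r_0$. Here $N$ is uniform but $f\rho$ is not.}

\section{Allowed inhomogeneities for $E_{\mu\nu}=0$}
\label{s:E}

We now assume $\mathbb{Z}_2$ symmetry and $E_{\mu\nu}=0$ at the brane, and leave the rest of
the bulk Weyl tensor free. Consider an isentropic fluid on a
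Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) brane of any spatial curvature, with scale
factor $a(t)$ and $H=\dot a/a$. As in Ref.\ \cite{K}, we take $\dot\phi\neq0$ on the time
interval considered. We work to first order in scalar perturbations, with no low-energy,
slow-roll or sub-horizon approximation.

Choose the time slices to be those of constant $\phi$. Let $e^\mu$ be their unit normal,
$1+A$ their lapse and $3H+\vartheta$ their expansion. Put $\delta=\delta N/N$ and
$u_i=\pa_iv$. We consider a mode on which the comoving Laplacian equals $-Q$, with $Q>0$,
and define the background quantities
\begin{gather}
 s=Q/a^2\,,\qquad z=\tfrac29\dot\phi^2\,,\qquad \kappa=\tfrac{d}{dt}\ln(m/N)\,,\qquad
 \xi=\tfrac12\phi_n\pa_\phi m\,,\nonumber\\
 b_1=\tfrac23m^2+\xi\,,\qquad b_2=3b_1+\xi=2m^2+4\xi\,.
\end{gather}
Eq.\ (\ref{fluid}) gives $\delta k=\frac13m\,\delta$, $\delta m=(1+c_s^2)m\,\delta$ and
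$\delta\phi_n=3(\pa_\phi m)\delta$. Moreover,
\begin{equation}
 \delta X=2\dot\phi^2A\,,\qquad \delta Y=\xi\delta-\tfrac14zA\,,\qquad
 \delta(D^\nu\pa_\nu\phi)=2\ddot\phi A+\dot\phi\,(\dot A+3HA-\vartheta)\,.
\end{equation}

The conservation law (\ref{cons}) splits into $D_\mu(Nu^\mu)=0$ and
$u^\nu D_\nu u_\mu=-\hD_\mu\ln(m/N)$. To first order these are
\begin{align}
 \dot\delta+3HA+\vartheta&=sv\,,\label{p1}\\
 \dot v+A&=-c_s^2\delta-\kappa v\,.\label{p2}
\end{align}
From Eq.\ (\ref{einstein}) we have, to the same order,
$R_{\mu\nu}e^\mu e^\nu=3km-3k^2-\frac14X+\frac1{12}\phi_n^2-\frac{V}{2\alpha_1}$.
The Raychaudhuri equation for $e^\mu$ is therefore
\begin{equation}
 \dot\vartheta+2H\vartheta=\big(3\dot H+\tfrac94z-s\big)A
 -\big[(1+3c_s^2)km+m^2+\xi\big]\delta\,.
 \label{p3}
\end{equation}
In Eq.\ (\ref{bianchi}) we have $\hD_ik=\pa_i(\delta k+\dot kv)$, while $\hD_0k$ is of
second order. The spatial and time components of that equation give
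\begin{gather}
 \tfrac14zA=b_1\delta+2m\dot k\,v\,,\label{p4}\\
 \tfrac{d}{dt}\big(\xi\delta+\tfrac34zA\big)+z(3HA-\vartheta)
 =\big(\tfrac29m\phi_n+2k\,\pa_\phi m\big)\dot\phi\,\delta\,.\label{p5}
\end{gather}
Since $z\neq0$, Eqs.\ (\ref{p1})--(\ref{p3}) and (\ref{p5}) form a regular linear system of
first order for $(\delta,v,\vartheta,A)$. Eq.\ (\ref{p4}) is an additional constraint, and
we must find out whether the evolution can preserve it.

Let $\doteq$ denote equality up to a linear combination of $\delta$ and $v$ whose
coefficients depend on time but {\em not on $Q$}. Eq.\ (\ref{p4}) gives $A\doteq0$.
Eq.\ (\ref{p2}) then gives $\dot v\doteq0$, or explicitly
\begin{equation}
 \dot v=-\omega\,\delta-\big(\kappa+8m\dot k/z\big)v\,,\qquad \omega=c_s^2+4b_1/z\,.
 \label{r1}
\end{equation}
By Eq.\ (\ref{p4}), the quantity differentiated in Eq.\ (\ref{p5}) equals
$b_2\delta+6m\dot kv$, and $\dot A\doteq(4b_1/z)\dot\delta$. We eliminate $\vartheta$ from
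Eqs.\ (\ref{p5}) and (\ref{p3}) by means of Eq.\ (\ref{p1}). Using $\dot s=-2Hs$ and
Eq.\ (\ref{p2}), we obtain
\begin{gather}
 (b_2+z)\,\dot\delta\doteq zs\,v\,,\label{r2}\\
 \ddot\delta+H\big(2+12b_1/z\big)\dot\delta+s\big(c_s^2\delta+\kappa v\big)\doteq0\,.
 \label{r3}
\end{gather}
The compatibility of these equations is controlled by
\begin{equation}
 \Delta\equiv4b_1-c_s^2b_2=\big(\tfrac83-2c_s^2\big)m^2+4\big(1-c_s^2\big)\xi\,.
 \label{Delta}
\end{equation}
Suppose that $\Delta\neq0$ at some time. Then there is an open subinterval on which
$\Delta\neq0$, and on which $b_2+z$ is either nowhere zero or identically zero.

In the first case, Eq.\ (\ref{r2}) reads $\dot\delta\doteq Q\,d_1v$, with
$d_1=z/[a^2(b_2+z)]\neq0$. Insert this into Eq.\ (\ref{r3}), and remove all time
derivatives of $\delta$ and $v$ with Eqs.\ (\ref{r1}) and (\ref{r2}). The result is an
algebraic relation $P_1\delta+P_2v=0$, where $P_1$ and $P_2$ are polynomials in $Q$ of degree
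at most one. The coefficient of $Q$ in $P_1$ is
\begin{equation}
 d_2=\frac{c_s^2}{a^2}-d_1\omega=-\frac{\Delta}{a^2(b_2+z)}\neq0\,.
\end{equation}
Differentiating once more gives $P_3\delta+P_4v=0$. In the equations for $\dot\delta$ and
$\dot v$, the only term containing $Q$ is $Qd_1v$. Hence $P_3$ has degree at most one, and
$P_4=d_1d_2Q^2+\ldots$ has degree two. The determinant of the two relations is
\begin{equation}
 P_1P_4-P_2P_3=d_1d_2^2\,Q^3+\text{lower powers of }Q\,.
\end{equation}
Fix a time $t_*$ in the subinterval. Unless $Q$ is a root of this cubic at $t_*$, both
$\delta$ and $v$ vanish in a neighbourhood of $t_*$.

In the second case $\omega=\Delta/z\neq0$, and Eq.\ (\ref{r2}) takes the form
$(zs+d_3)v=d_4\delta$, with $d_3$ and $d_4$ independent of $Q$. Suppose that $d_4\neq0$ at
some time $t_*$, and solve for $\delta$ near $t_*$. Eq.\ (\ref{r1}) becomes
$\dot v=(-\omega zs/d_4+\ldots)v$, where the dots are independent of $Q$.
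Eq.\ (\ref{r3}) then states that $v$ times a cubic in $Q$ vanishes. The leading term of
this cubic comes from $\ddot\delta$ and equals $\omega^2(zs/d_4)^3\neq0$. Suppose instead
that $d_4$ vanishes identically, and fix any $t_*$. Then $v=0$ near $t_*$ for all but at
most one value of $Q$, and Eq.\ (\ref{r1}) gives $\delta=0$.

In all cases, $\delta=v=0$ near $t_*$ for all but at most three values of $Q$.
Eqs.\ (\ref{p4}) and (\ref{p1}) then give $A=\vartheta=0$ there. By uniqueness for the
regular system, all four variables vanish on the whole time interval.

This is our second result. {\em If $E_{\mu\nu}=0$ and $\dot\phi\neq0$, and if $\Delta$ does
not vanish identically along the background, then linear scalar perturbations of the
density and velocity vanish for all but at most three comoving wavenumbers.} These
wavenumbers are fixed by the model and the background. The power spectrum therefore cannot
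be non-zero on any interval of scales. On a spatially flat brane every square-integrable
density perturbation vanishes, since its Fourier transform is supported on a set of measure
zero.

For constant $\lambda$, the two readings (\ref{readings}) give respectively
\begin{equation}
 \xi=\frac{3f'^2}{8\alpha_1^2}\,\rho\,(\rho+p)\,,\qquad
 \xi=\frac{3f'^2}{8\alpha_1^2}\,c_s^2\,p\,(\rho+p)\,.
\end{equation}
If $\rho,p\ge0$ and $0\le c_s^2\le1$, it follows that $\Delta\ge\frac23m^2>0$. {\em For
such matter and constant tension, which is the case behind the bound (\ref{old}), the result
holds for every $f$ and $V$.}

A varying tension can satisfy the resonance condition $\Delta\equiv0$. For dust with
$\cL_m=-\rho$, this condition requires at all times
\begin{equation}
 \big(4f^2+9f'^2\big)\rho=9f'\lambda'\,.
 \label{resonance}
\end{equation}
The density gradients in the first two terms on the right-hand side of
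Eq.\ (\ref{bianchi}) then cancel. Appendix B uses this cancellation to prove our third
result. {\em On any compact time interval of a flat $\Lambda$CDM model, there exist $f$,
$\lambda$ and $V$ for which the linearized brane equations with $E_{\mu\nu}=0$ admit a
growing dust perturbation of arbitrary spatial profile. The expansion rate and the growth
rate can be made arbitrarily close to those of $\Lambda$CDM, and the drift of the effective
Newton's constant arbitrarily small.} The condition on $\Delta$ therefore cannot be removed.
In these solutions the dilaton is homogeneous in the rest frame of the dust. Thus, under
$E_{\mu\nu}=0$ alone, a homogeneous dilaton does not imply homogeneous matter at this order.

\section{Late universe: comparison with large-scale structure}
\label{s:lss}

The observed matter distribution has a continuous power spectrum. For ease of comparison we
use the values adopted in Ref.\ \cite{K}, namely $\sigma_8\simeq0.80$ and
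$\Omega_m\simeq0.26$ \cite{PDG}. A conformally flat bulk predicts zero variance of the
particle density on every scale, by Eq.\ (\ref{zero}). With $\mathbb{Z}_2$ symmetry it also
makes the brane conformally flat. Gravitational lensing then produces no shear in any
conformal frame, whereas cosmic shear is observed \cite{shear}. For $E_{\mu\nu}=0$ alone,
the non-resonant models of Section \ref{s:E} are excluded by the continuity of the spectrum
on linear scales, whatever its amplitude.

Real matter is not a perfect fluid, and Eq.\ (\ref{master}) shows how much this can help.
Linearize it about a flat FLRW brane with $\cB_\mu=0$. Let
$\delta\hat\rho=\delta\rho+(\tau_\phi+f'\rho/f)\,\delta\phi$ in the comoving gauge; for
dust this is $\rho\,\delta N/N$. For a Fourier mode with unit direction $\hat q$ we get
$\delta\hat\rho=\frac32\hat q^i\hat q^j\Pi_{ij}$. A symmetric trace-free tensor obeys
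$|\hat q^i\hat q^j\Pi_{ij}|^2\le\frac23|\Pi|^2$, where $|\Pi|^2$ is its squared norm. For a gas
of particles the principal stresses are non-negative and sum to $3p$, so that
$|\Pi|^2\le6p^2$ at each point. This remains true after smoothing with a positive window.
Summing over modes, we find
\begin{equation}
 \langle\delta\hat\rho^{\,2}\rangle\le\tfrac32\langle|\Pi|^2\rangle\le9\langle p^2\rangle\,.
\end{equation}
For particle speeds below $3000\,$km/s we have $3p\le10^{-4}\rho$. At this order, velocity
dispersion can therefore support a density contrast of at most about $10^{-4}$.

We can also estimate the departure from conformal flatness that the data require. For a
perfect fluid and any $\mathbb{Z}_2$ symmetric bulk, Eq.\ (\ref{gauss}) shows that the
trace-free part of $\cC^\parallel_{\mu\nu\rho\sigma}$ is exactly the Weyl tensor of the brane.
For linear scalar perturbations the electric part of the latter is
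${\cal E}_{ij}=a^{-2}(\pa_i\pa_j-\frac13\delta_{ij}\nabla^2)\Phi$, where $\Phi$ is the
lensing potential. Write $a^{-2}\nabla^2\Phi=\frac32\Sigma\,\Omega_mH^2\delta$, where $\delta$
is now the comoving contrast and $\Sigma$ is taken to be independent of scale. In General
Relativity $\Sigma=1$. Smoothing over $8h^{-1}$Mpc gives
\begin{equation}
 \langle{\cal E}_{ij}{\cal E}^{ij}\rangle^{1/2}
 =\sqrt{\tfrac32}\;\Sigma\,\Omega_m\sigma_8H_0^2\simeq0.25\,\Sigma\,H_0^2\,.
\end{equation}
A bulk that accounts for the observed lensing must have Weyl curvature of at least this
order at the brane, for any choice of $\alpha_1$, $V$, $f$ and $\lambda$.

\section{Conclusions}
\label{s:con}

We have examined whether a brane in the dilaton gravity theory (\ref{L}) can carry
large-scale structure when all or part of the bulk Weyl tensor vanishes. The identity
(\ref{main}) relates the gradient of the particle density to three components of that
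tensor. For a conformally flat bulk it replaces the approximate bound of Ref.\ \cite{K} by
exact homogeneity of the particle density. No assumption on the couplings, the epoch, the
derivatives of the dilaton or $\mathbb{Z}_2$ symmetry is needed. With $\mathbb{Z}_2$ symmetry
the brane is also conformally flat, and any remaining variation of the energy density on a
slice is locally one-dimensional.

The condition $E_{\mu\nu}=0$ has different consequences. Off resonance it leaves at most
three wavenumbers in the linear spectrum, and this covers ordinary matter on any brane of
constant tension with a rolling dilaton. On resonance it can allow an arbitrary spectrum
with nearly standard growth. By Eq.\ (\ref{main}), such solutions require
$B_{\lambda\mu\nu}\neq0$.

Our results for $E_{\mu\nu}=0$ concern a single fluid at first order in perturbations. The
resonant models are tuned, and we have not shown that they extend to second order or to a
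globally regular bulk. Higher order terms \cite{KO} change the junction conditions and are
not covered here.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we derive the equations of Section \ref{s:eq}. Away from the brane, the Lagrangian
(\ref{L}) gives
\begin{equation}
 \cR_{AB}=\tfrac13\nabla_A\phi\nabla_B\phi+\tfrac{2V}{3\alpha_1}\,g_{AB}\,.
\end{equation}
If the bulk is exactly AdS$_5$, then $\nabla_A\phi\nabla_B\phi$ is proportional to $g_{AB}$.
Its rank is at most one, so it vanishes and the dilaton is constant.

In general the bulk Riemann tensor is $\cC+g\wedge P$, with
\begin{equation}
 P_{AB}=\tfrac13\big(\cR_{AB}-\tfrac18\cR g_{AB}\big)
 =\tfrac19\nabla_A\phi\nabla_B\phi
 +\Big(\tfrac{V}{12\alpha_1}-\tfrac1{72}(\nabla\phi)^2\Big)g_{AB}\,.
 \label{schouten}
\end{equation}
On each side of the brane, the Codazzi equation equates the antisymmetrized derivative of the
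extrinsic curvature to the projection of $\cR_{\lambda\mu\nu\sigma}n^\sigma$. The fields
$h_{\mu\nu}$ and $\phi$ are continuous. Half the difference between the two sides is
therefore
\begin{equation}
 D_\lambda K_{\mu\nu}-D_\mu K_{\lambda\nu}
 =B_{\lambda\mu\nu}
 +\tfrac19\phi_n\big(h_{\lambda\nu}\pa_\mu\phi-h_{\mu\nu}\pa_\lambda\phi\big)\,.
\end{equation}
Substituting Eq.\ (\ref{junction}) gives Eq.\ (\ref{codazzi}).

With $\mathbb{Z}_2$ symmetry, the Gauss equation states that $R_{\mu\nu\rho\sigma}$ is the
projected bulk Riemann tensor plus $K_{\mu\rho}K_{\nu\sigma}-K_{\mu\sigma}K_{\nu\rho}$. For
$\Pi_{\mu\nu}=0$ the terms in $m^2$ cancel, and this quadratic expression equals
$h\wedge(\frac12k^2h+km\,u\otimes u)$. Adding the projection of Eq.\ (\ref{schouten}), with
$(\nabla\phi)^2=X+\phi_n^2$, gives Eq.\ (\ref{gauss}). Since
$h^{\rho\sigma}\cC^\parallel_{\mu\rho\nu\sigma}=-E_{\mu\nu}$, its contraction is
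$G_{\mu\nu}=2S_{\mu\nu}-2S^\rho_\rho h_{\mu\nu}-E_{\mu\nu}$, which is Eq.\ (\ref{einstein}).

Finally, Eqs.\ (\ref{cons}) and (\ref{w}) give
\begin{equation}
 D^\nu\big(2km\gamma_{\mu\nu}-3k^2h_{\mu\nu}\big)
 =2m\hD_\mu k+6k\,(w_\mu-\pa_\mu k)=2m\hD_\mu k-\tfrac23k\phi_n\pa_\mu\phi\,.
\end{equation}
We also have
$D^\nu(\pa_\mu\phi\,\pa_\nu\phi)=\pa_\mu\phi\,D^\nu\pa_\nu\phi+\frac12\pa_\mu X$.
Inserting both relations into $D^\nu G_{\mu\nu}=0$ gives Eq.\ (\ref{bianchi}).

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Here we construct the resonant models. Take dust with $\cL_m=-\rho$ and $f=e^{\beta\phi}$,
where $\beta>0$. On a flat FLRW brane with $E_{\mu\nu}=0$, Eqs.\ (\ref{junction}),
(\ref{cons}) and (\ref{einstein}) give
\begin{gather}
 \dot m=(\beta\dot\phi-3H)m\,,\qquad
 \dot k=\tfrac19\phi_n\dot\phi-Hm\,,\qquad
 \dot H=-km-\tfrac19\dot\phi^2\,,\label{bg}\\
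 \lambda=2\alpha_1(m-3k)\,,\qquad
 \tfrac{V}{2\alpha_1}=3H^2-3k^2-\tfrac1{12}\big(\dot\phi^2-\phi_n^2\big)\,.\label{recon}
\end{gather}
Conversely, take any solution of Eqs.\ (\ref{bg}) with $m>0$ and $\dot\phi>0$.
Eqs.\ (\ref{recon}) define smooth functions $\lambda(\phi)$ and $V(\phi)$ on the range of
$\phi$. The density $\rho=2\alpha_1m/f$ scales as $a^{-3}$. Differentiating $\lambda$ gives
$\phi_n=\frac{3}{2\alpha_1}(f'\rho-\lambda')$, which is the scalar junction condition. All
the background equations then hold. We are therefore free to choose
\begin{equation}
 \phi_n=-\frac{4m}{3\beta}\,.
\end{equation}
This gives $\xi=-\frac23m^2$ and $\Delta=4b_1=0$, which is Eq.\ (\ref{resonance}).

For an arbitrary smooth function $\psi(\vec x)$ and a constant $C$, consider the perturbation
\begin{gather}
 ds^2=-dt^2+a^2\big[(1-2C\psi)\delta_{ij}-2F(t)\,\pa_i\pa_j\psi\big]dx^idx^j\,,\nonumber\\
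 u=\pa_t\,,\qquad \delta\phi=0\,,\qquad \delta=F(t)\,\nabla^2\psi\,.
\end{gather}
The flow is geodesic, $m/N$ is homogeneous, and $N\sqrt{\det h_{ij}}$ is independent of time.
Hence Eq.\ (\ref{cons}) holds to first order. The perturbed Einstein tensor is
\begin{gather}
 \delta G^0_i=0\,,\qquad -\delta G^0_0=2\big(C/a^2-H\dot F\big)\nabla^2\psi\,,\nonumber\\
 \delta G^i_j=\big(C/a^2-\ddot F-3H\dot F\big)\big(\pa_i\pa_j-\delta_{ij}\nabla^2\big)\psi\,.
\end{gather}
The right-hand side of Eq.\ (\ref{einstein}) has the form of a comoving perfect fluid. Its
density perturbation is $(2km-\xi)\delta=2\cG\delta$, where $\cG=km+\frac13m^2$. Its pressure
perturbation is $b_1\delta=0$. All components of Eq.\ (\ref{einstein}) thus hold, with
$E_{\mu\nu}=0$ and for every $\psi$, provided that
\begin{equation}
 \ddot F+2H\dot F=\cG F\,,\qquad C=a^2\big(H\dot F+\cG F\big)\,.
 \label{growth}
\end{equation}
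Given the first of these equations, the expression for $C$ is constant if and only if
\begin{equation}
 (\dot H+\cG)\dot F+(\dot\cG+3H\cG)F=0\,.
 \label{Cconst}
\end{equation}
We satisfy this condition by the choice of $\dot\phi(t)$, which is still free.

Introduce a length $\epsilon>0$, and put
\begin{equation}
 \ell=\beta\epsilon\,,\qquad k=y/\ell\,,\qquad m=\ell M\,,\qquad
 \dot\phi=9\beta\chi\,,\qquad\Gamma=\dot F/F\,.
\end{equation}
Eqs.\ (\ref{bg}) and the first of Eqs.\ (\ref{growth}) become
\begin{align}
 \dot M&=(9\beta^2\chi-3H)M\,, &
 \dot y&=-\beta^2\epsilon^2M\big(H+\tfrac43\chi\big)\,,\nonumber\\
 \dot H&=-yM-9\beta^2\chi^2\,, &
 \dot\Gamma&=-\Gamma^2-2H\Gamma+yM+\tfrac13\beta^2\epsilon^2M^2\,.
 \label{ode}
\end{align}
They imply $\dot H+\cG=\frac13m^2-9\beta^2\chi^2$ and
$\dot\cG+3H\cG=9\beta^2\chi km+m^2(6\beta^2\chi-2H-\frac43\chi)$.
Eq.\ (\ref{Cconst}) is therefore the algebraic relation
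\begin{equation}
 \chi\,(\chi\Gamma-yM)=\tfrac1{27}\epsilon^2M^2\big(\Gamma-6H-4\chi+18\beta^2\chi\big)\,.
 \label{alg}
\end{equation}

The system (\ref{ode})--(\ref{alg}) is smooth in $\beta^2$ and $\epsilon^2$, including at
$\beta=\epsilon=0$. At that point it is solved by $y=1$, $M=4\pi G\rho$ and
$\chi=M/\Gamma$, where $H$, $\rho$ and $\Gamma>0$ are the expansion rate, matter density and
growing-mode rate of any flat $\Lambda$CDM model. On this solution the derivative of the
left-hand side of Eq.\ (\ref{alg}) with respect to $\chi$ equals $M>0$.

Fix a compact time interval. By the implicit function theorem, Eq.\ (\ref{alg}) determines
$\chi>0$ as a smooth function of $(M,y,H,\Gamma,\beta^2,\epsilon^2)$ near the $\Lambda$CDM
trajectory. Solutions of ordinary differential equations depend smoothly on parameters. So for
all sufficiently small $\beta,\epsilon>0$, the solution of Eqs.\ (\ref{ode}) with the same
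initial data exists on the whole interval. It differs from the $\Lambda$CDM solution by
$O(\beta^2)+O(\epsilon^2)$, uniformly in time. Since $\dot\phi>0$, Eqs.\ (\ref{recon}) supply
$\lambda(\phi)$ and $V(\phi)$.

Finally, choose $\alpha_1=1/(8\pi G\ell)$, and set $\phi=0$ at the initial time. The effective
Newton's constant of Ref.\ \cite{K} is then
\begin{equation}
 \overline G=-\frac{f\lambda}{48\pi\alpha_1^2}
 =G\,\big(y-\tfrac13\beta^2\epsilon^2M\big)\exp\Big(9\beta^2\!\int\!\chi\,dt\Big)\,.
\end{equation}
Both $\overline G/G-1$ and $\dot{\overline G}/\overline G$ are $O(\beta^2)$. This proves the
third result stated in Section \ref{s:E}.

\end{document}
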